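\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\vep}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\title{Microcanonical Expectation Values of Lattice Gauge Theories\\
from Polynomially Many Canonical Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a lattice Monte Carlo method for the Gaussian approximation of the
quantum microcanonical ensemble and prove that its statistical cost is
polynomial. It applies to quantum rotors and to Hamiltonian lattice gauge
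theories with any compact connected gauge group, at any positive temperature.
For $n$ degrees of freedom, accuracy $\delta$ is reached with $(n/\delta)^C$
samples of a positive canonical weight, at energy resolutions down to
$C\sqrt{\log(n/\delta)}$. The proof combines a Gaussian bound for traces at a
complex temperature, which needs no decay of correlations, with an exact
representation of these traces on a sparse random time-lattice.
\end{abstract}

\section{Introduction}

The equilibrium state of an isolated quantum system is microcanonical.
Non-perturbative computations in field theory nevertheless use the canonical
ensemble, which has a positive Euclidean path integral. The replacement is
harmless for local observables of an infinite system in a single phase. It
does change the finite-volume corrections, and it changes at leading order
the fluctuations of a subsystem which fills a fixed fraction of the
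volume~\cite{LPV}.

Lukkarinen~\cite{L1} proposed to approximate the microcanonical ensemble by a
Gaussian ensemble of energy resolution $\vep$. He derived a time-lattice
kernel for it in one-particle quantum mechanics and suggested integrating this
kernel by Monte Carlo. The efficiency of the method and its extension to gauge
theories were left open. He later proved the complex-temperature trace formula
on which the derivation rests~\cite{L2}, and described two ways of
proceeding~\cite{L3}. One can expand around the canonical ensemble, if $\vep$
is not smaller than the canonical energy fluctuation, which is typically
$\sqrt n$ for $n$ degrees of freedom. Or one can Fourier transform simulations
at complex temperatures, at the price of delicate cancellations.

For classical systems the problem is solved by histogram
reweighting~\cite{FS}, because every configuration has a known energy. The
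density of states methods of lattice gauge theory~\cite{LLR} resolve the
Euclidean action in this way, but not the spectrum of the Hamiltonian. Narrow
windows in a quantum spectrum can be studied with a quantum
computer~\cite{LBC}, and numerically with tensor networks in spin
chains~\cite{YCB}. Among the rigorous results, zero-free and cluster
expansions reach complex inverse temperatures near the origin~\cite{HMS}, and
level counting can be reduced to the partition function of an auxiliary
Hamiltonian~\cite{BCGW}. Recent algorithms count the levels of a spin lattice
in polynomial time, at a resolution which is an inverse polylogarithmic
fraction of the total interaction strength~\cite{GCRP}. We know of no
classical method which has been proved to reach resolutions far below
$\sqrt n$, at an arbitrary temperature, with a polynomial overhead over a
canonical simulation.

Here we construct such a method for rotors and pure gauge theories. It reaches
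the resolution $\vep=C\sqrt{\log(n/\delta)}$ with $(n/\delta)^C$ canonical
samples, for any bounded gauge-invariant function of the fields in one half of
the lattice. It works at every prescribed energy for which the matching
canonical ensemble has at most a logarithmically large specific heat. Without
any condition on the specific heat, it works at all but a fraction $\delta$ of
the energies visited by the canonical ensemble. The precise statement is
Theorem~\ref{th:main}.

The argument has three parts. Section~\ref{s:gauss} shows that only imaginary
parts of order $\sqrt{\log(n/\delta)/n}$ of the inverse temperature contribute
to the Gaussian ensemble. Section~\ref{s:latt} derives a lattice ensemble in
which such a shift costs a polynomial factor. Section~\ref{s:mc} combines the
two into an estimator. Four lemmas are proved in the Appendix.

\section{The Gaussian ensemble in a large volume}\label{s:gauss}

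Let $G$ be a compact connected Lie group of dimension $d\ge1$ with a
bi-invariant metric. Attach a variable $x_\ell\in G$ to each of the $n=DL^D$
links of the periodic lattice $(\mathbb Z/L\mathbb Z)^D$, and consider on
$L^2(G^n)$ the Hamiltonian
\begin{equation}\label{e:H}
 H=T-\sum_j v_j(x),\qquad T=-\frac12\sum_\ell\Delta_\ell .
\end{equation}
Here $j$ runs over the sites. The smooth function $v_j$ depends on the links
based within a distance $R$ of $j$, and we say that $j$ \emph{touches} these
links. We assume $0\le v_j\le\bar v$ and $|\nabla v_j|\le\bar v$. The sign of
$v_j$ is only a choice of the zero of energy.

Let $\Gamma$ be either the trivial group or, for $D\ge2$, the group of lattice
gauge transformations. We assume that each $v_j$ is $\Gamma$-invariant, and
write $\Tr(\cdot)=\tr(P_\Gamma\,\cdot)$, where $P_\Gamma$ projects onto the
invariant states. For $G=U(1)$ and trivial $\Gamma$, (\ref{e:H}) is
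$p^2/2m+V(x)$ in $n$ angular coordinates. With plaquette interactions and the
full gauge group it is the Kogut--Susskind Hamiltonian~\cite{KS}.

An \emph{observable} is a real, measurable, $\Gamma$-invariant function $A$
with $|A|\le1$ which depends only on the links based in the slab
$0\le j_1\le L/2$. The inverse temperature $\beta$ lies in a fixed compact
subinterval of $(0,\infty)$. Positive constants $c,C,\dots$ depend only on
this interval and on $G$, its metric, $D$, $R$ and $\bar v$, and $L$ is larger
than such a constant. We put $\gamma=1/(3D+3)$.

Let $\chi_\vep(x)=(2\pi\vep^2)^{-1/2}e^{-x^2/2\vep^2}$. The Gaussian
ensemble~\cite{L1} is defined by
$\langle A\rangle_{E,\vep}=\Tr[A\chi_\vep(H-E)]/\Tr\chi_\vep(H-E)$. Write
$Z(\beta)=\Tr e^{-\beta H}$ and $\langle\cdot\rangle_\beta$ for the canonical
average. Completing the square gives
\begin{equation}\label{e:ratio}
 \langle A\rangle_{E,\vep}=\frac{p_A(E')}{p_1(E')},\qquad E'=E+\beta\vep^2,
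\end{equation}
where
\begin{equation}\label{e:pA}
 p_A(E')=\langle A\chi_\vep(H-E')\rangle_\beta
 =\int\frac{d\alpha}{2\pi}\,e^{-\vep^2\alpha^2/2+i\alpha E'}\phi_A(\alpha),
 \qquad
 \phi_A(\alpha)=\frac{\Tr[Ae^{-(\beta+i\alpha)H}]}{Z(\beta)} .
\end{equation}
Thus $p_1$ is the canonical energy distribution smoothed on the scale $\vep$.

The constant function has non-positive energy, so $Z(\beta)\ge1$. Since
$H\ge T-\bar vn$, there is a constant $C_*$ with
\begin{equation}\label{e:Z}
 \langle e^{\beta H/2}\rangle_\beta=Z(\beta/2)/Z(\beta)\le e^{C_*n},
 \qquad\text{and hence}\qquad \langle H^2\rangle_\beta\le Cn^2 .
\end{equation}

We want an upper bound for $\phi_A$ and a lower bound for $p_1$. For classical
spins, bounds of this kind come from conditional independence~\cite{DT}, while
the quantum Berry--Esseen theorem~\cite{CBGAS} assumes decay of correlations.
We use instead the quasi-local operators which annihilate the purified Gibbs
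state, familiar from quantum Gibbs samplers and Hamiltonian
learning~\cite{CKG}. We combine them with a positive commutator argument in
the spirit of Mourre~\cite{Mourre}.

We work in the space of Hilbert--Schmidt operators on $L^2(G^n)$, with
$\langle\Phi,\Psi\rangle=\tr\Phi^\dagger\Psi$. An operator $O$ acts on this
space by multiplication from the left, and $O^{\rm R}$ denotes multiplication
from the right. The vector $\Omega=Z(\beta)^{-1/2}P_\Gamma e^{-\beta H/2}$ has
norm one, and
\[
 \phi_A(\alpha)=\langle A\Omega,U\Omega\rangle,\qquad U=e^{-i\alpha H}.
\]
Since $\phi_A(-\alpha)=\overline{\phi_A(\alpha)}$, we take $\alpha>0$.

Let $\cJ$ be the set of sites with $2L/3\le j_1\le5L/6$, so that
$|\cJ|\ge cn$. Fix a faithful unitary representation of $G$. For $j\in\cJ$,
let $W_j$ be the real part of the trace of the $(1,2)$-plaquette at $j$. If
$\Gamma$ is trivial, use instead the link leaving $j$ in the first direction.
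Put $O(t)=e^{itH}Oe^{-itH}$ and $O[h]=\int h(t)O(t)\,dt$. If $h$ is entire
with Gaussian decay in horizontal strips, then
\begin{equation}\label{e:KMS}
 O[h]\,e^{-\lambda H}=e^{-\lambda H}\,O[h(\cdot+i\lambda)],\qquad\lambda>0,
\end{equation}
as one sees by taking matrix elements between eigenvectors and shifting the
contour. Let $f=\chi_\tau$, with $\tau$ to be chosen, and define
\[
 a_j=W_j[f]-W_j[f(\cdot+i\beta/2)]^{\rm R},\qquad a_j'=Ua_jU^\dagger,
 \qquad b_j=\frac{a_j-a_j'}{\alpha}.
\]
By (\ref{e:KMS}), $a_j\Omega=0$, and therefore $a_j'U\Omega=0$. The right
multiplications cancel in $b_j$, which is the bounded self-adjoint operator
\begin{equation}\label{e:b}
 b_j=-W_j[f_\alpha']=\dot W_j[f_\alpha],\qquad
 f_\alpha(t)=\frac1\alpha\int_0^\alpha f(t+s)\,ds,\qquad \dot W_j=i[H,W_j].
\end{equation}
Finally, with sums over $j\in\cJ$, set
\[
 M=\sum b_ja_j,\qquad M'=\sum b_ja_j',\qquad X=M+M^\dagger .
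\]
Then $M\Omega=0$, $M'U\Omega=0$ and
\begin{equation}\label{e:X}
 X=M'+M'^\dagger+2\alpha\sum b_j^2 .
\end{equation}
The last term is of order $\alpha n$. We will use it to show that $X$ takes
different values in the states $\Omega$ and $U\Omega$.

Put $\lambda=\beta/4$, define $e_*$ by $\lambda e_*=C_*/2+2$, and let $Q$ be
the spectral projection onto $H>e_*n$. Lemma~\ref{l:pos} provides
$\alpha_0,\kappa>0$ such that, with the choice $\tau=\alpha_0$,
\begin{equation}\label{e:pos}
 \sum b_j^2\ge\kappa n-CnQ\qquad\text{for }0<\alpha\le\alpha_0 .
\end{equation}
The projection $Q$ has a negligible effect. By (\ref{e:Z}),
$U\Omega=e^{-\lambda H}\Xi$ with $\|\Xi\|\le e^{C_*n/2}$. By (\ref{e:KMS}),
$Xe^{-\lambda H}=e^{-\lambda H}X_\lambda$ with $\|X_\lambda\|\le Cn$. Hence
there is a constant $u_0>0$ such that
\begin{equation}\label{e:leak}
 \|Qe^{iuX}U\Omega\|=\|Qe^{-\lambda H}e^{iuX_\lambda}\Xi\|
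 \le e^{-2n+Cn|u|}\le e^{-n}\qquad\text{for }|u|\le u_0 .
\end{equation}

Let now $n^{-1/2}\le\alpha\le\alpha_0$ and $\|\psi\|\le1$. Choose
\[
 t=\alpha\kappa n,\qquad s=c_1\min(\alpha,n^{-1/3}),
\]
with $c_1$ so small that the conditions on $s$ and $t$ in Lemma~\ref{l:tail}
hold. The commutator bounds required by that lemma are given by
Lemma~\ref{l:loc}. We apply it twice.

First we apply it to $X$, $M$ and $\psi$, for which we can take
$\eta=\|M\psi\|\le C\sum\|a_j\psi\|$. Then we apply it to $2t-X$, $-M'$ and
$U\Omega$. In this case (\ref{e:X}) and (\ref{e:pos}) give
$(2t-X)+M'+M'^\dagger\le CnQ$. By (\ref{e:leak}) and the Fourier
representation (\ref{e:sech}) we also have
$\|QF_y(2t-X)U\Omega\|\le e^{-n}+2e^{-u_0/s}$ for every $y$, so we can take
$\eta=Cn\exp(-cn^{1/3})$.

In both applications $st\ge c\min(n\alpha^2,n^{1/3})\ge c$, and the integer
$m$ of the lemma is at least $cn^\gamma$. Since
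\[
 |\langle\psi,U\Omega\rangle|\le\|1(X\ge t)\psi\|+\|1(X\le t)U\Omega\| ,
\]
we obtain constants $c_0,C_0$ such that
\begin{equation}\label{e:overlap}
 |\langle\psi,e^{-i\alpha H}\Omega\rangle|
 \le C_0\exp[-c_0\min(n\alpha^2,n^\gamma)]
  +C_0\Big(\sum\|a_j\psi\|\Big)^{1/2},\qquad0\le\alpha\le\alpha_0 .
\end{equation}
For $\alpha<n^{-1/2}$ this holds trivially after enlarging $C_0$.

The upper bound for $\phi_A$ follows with $\psi=A\Omega$. Indeed
$a_jA\Omega=[a_j,A]\Omega$, whose norm is at most $Ce^{-L/8}$ by
Lemma~\ref{l:loc}.

The lower bound for $p_1$ follows from a second choice of $\psi$. Fix $E'$
and put
\begin{equation}\label{e:xi}
 \xi=\log n+n^{-1}\langle(H-E')^2\rangle_\beta,\qquad
 w^2=n+2\langle(H-E')^2\rangle_\beta\le2n\xi .
\end{equation}
By Chebyshev's inequality, one of the intervals $[E'-w,E']$ and $[E',E'+w]$
has canonical probability at least $1/4$. Suppose it is the first, the other
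case being symmetric. Let $\Pi=1(H\le E')$ and $\psi=\Pi\Omega$, and let
$\vartheta$ be the canonical probability of $|H-E'|\le\vep$.

We have $a_j\psi=[W_j[f],\Pi]\Omega$. Using (\ref{e:KMS}) with
$\lambda=\tau^2\vep$ and $\int|f(t+i\lambda)|dt=e^{\lambda^2/2\tau^2}$, we
find for every real $y$
\[
 \|1(H\ge y+\vep)\,W_j[f]\,1(H\le y)\|\le Ce^{-\tau^2\vep^2/2},
\]
and the same for the adjoint. Splitting $\Omega$ into its parts with
$|H-E'|\le\vep$ and $|H-E'|>\vep$ therefore gives
\[
 \sum\|a_j\psi\|\le Cn\big(\vartheta^{1/2}+e^{-\tau^2\vep^2/2}\big).
\]

Let $k=K_0\xi$, with $K_0$ a large constant, and assume
$\tau^2\vep^2\ge8k$ and $2k\le c_0n^\gamma$. Suppose that
$\vartheta\le e^{-8k}$. The function
$\mathcal G(\zeta)=\langle\Pi e^{-\zeta(E'-H)}\rangle_\beta$ is analytic for
$\operatorname{Re}\zeta>0$, continuous up to the boundary and bounded by one,
and $\mathcal G(1/w)\ge1/(4e)$. Put $b^2=2k/(c_0n)$, so that $2b\le\alpha_0$
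and $wb\ge1$. By (\ref{e:overlap}), $|\mathcal G(i\alpha)|\le e^{-k}$ for
$b\le\alpha\le2b$. As $\log|\mathcal G|$ is subharmonic and non-positive,
\[
 -\log(4e)\le\frac1\pi\int
  \frac{w\log|\mathcal G(i\alpha)|}{1+w^2\alpha^2}\,d\alpha
 \le-\frac{k}{5\pi wb}\le-c\sqrt{K_0}.
\]
This is false for large $K_0$. Hence $\vartheta>e^{-8K_0\xi}$, and
$p_1(E')\ge\chi_\vep(\vep)\vartheta$. We collect the two results.

\begin{theorem}\label{th:decay}
{\rm(a)} For every observable $A$ and $|\alpha|\le\alpha_0$,
\[
 |\phi_A(\alpha)|\le C\exp[-c\min(n\alpha^2,n^\gamma)] .
\]
{\rm(b)} Let $\xi$ be given by {\rm(\ref{e:xi})}. If $\xi\le cn^\gamma$ and
$\vep^2\ge C\xi$, then $p_1(E')\ge\vep^{-1}e^{-C\xi}$.
\end{theorem}

\section{Derivation of the sparse lattice ensemble}\label{s:latt}

A regular time-lattice is badly suited to a complex inverse temperature $z$.
In each time step, the absolute value of the free kernel of one flat
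coordinate integrates to $(|z|/\operatorname{Re}z)^{1/2}$, and the product of
these factors diverges in the continuum limit~\cite{Cameron}. We avoid this by
giving each link a number of time steps whose mean is bounded. Such a lattice
is provided by the interaction expansion used in continuous-time Monte
Carlo~\cite{PST} and in the exact simulation of diffusions~\cite{BPRF}. Our
task is to bound its fluctuations under a complex shift of $\beta$.

For $\operatorname{Re}z>0$ and $v=\sum_jv_j$, the Dyson series reads
\[
 e^{-zH}=\sum_{\nu\ge0}z^\nu\int_{0<t_1<\dots<t_\nu<1}
 e^{-zt_1T}v\,e^{-z(t_2-t_1)T}\cdots v\,e^{-z(1-t_\nu)T}\,d^\nu t .
\]
It converges in trace norm, since H\"older's inequality bounds its $\nu$th
term by $(|z|\bar vn)^\nu\tr e^{-T\operatorname{Re}z}/\nu!$. We expand each
$v$ into its local terms and write $P_\Gamma$ as an average over $\Gamma$.
Whenever a factor $v_j$ does not touch a link, the semigroup property merges
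the two adjacent time steps of that link.

A configuration $\omega$ of the resulting lattice consists of an element
$g\in\Gamma$, of $\nu$ vertices $(j,t)$ with $0<t<1$, and of link variables.
If $\nu_\ell$ vertices touch $\ell$, their times cut $[0,1]$ into intervals of
lengths $\theta_{\ell,0},\dots,\theta_{\ell,\nu_\ell}$. The link carries a
variable $x_{\ell,0}$ at time zero and variables
$x_{\ell,1},\dots,x_{\ell,\nu_\ell}$ at the vertex times. Its final value
$x_{\ell,\nu_\ell+1}$ is the image of $x_{\ell,0}$ under $g$. With $k_t$ the
heat kernel of $\frac12\Delta$ on $G$, we get
\begin{equation}\label{e:mu}
 \Tr[Ae^{-zH}]=\int d\omega\,A(x(0))\,\mu_z(\omega),\qquad
 \mu_z=\prod_{(j,t)}z\,v_j(x(t))\ \prod_\ell\prod_{i=0}^{\nu_\ell}
 k_{z\theta_{\ell,i}}(x_{\ell,i},x_{\ell,i+1}).
\end{equation}
The formula is exact, and no continuum limit in time remains to be taken. For
the values of $z$ used below, the integral converges absolutely by
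(\ref{e:var}).

The weight $\mu_\beta/Z(\beta)$ is a probability distribution with a local
action, and we denote its expectation by $\EE$. It is obtained from the usual
Feynman--Kac measure by scattering Poisson vertices with intensity
$\beta v_j(x(t))$ along the paths. In particular $\EE\nu\le\beta\bar vn$.
Define
\begin{equation}\label{e:w}
 w_z(\omega)=\Big(\frac z\beta\Big)^{\nu}\prod_\ell\prod_{i=0}^{\nu_\ell}
 \frac{k_{z\theta_{\ell,i}}(x_{\ell,i},x_{\ell,i+1})}
      {k_{\beta\theta_{\ell,i}}(x_{\ell,i},x_{\ell,i+1})},
 \qquad\text{so that}\qquad
 \phi_A(\alpha)=\EE[A\,w_{\beta+i\alpha}] .
\end{equation}

To bound the second moment of $w_z$, we condition on $g$. Let $\EE_0$ be the
following product measure. Each site carries a Poisson process of intensity
$\beta\bar v$ on $(0,1)$. Each link carries a Brownian path of duration
$\beta$, parametrized by $[0,1]$, which closes up to the action of $g$. Then
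\[
 \EE[\,\cdot\mid g]=\frac{\EE_0[\,\cdot\,\prod_jY_j]}{\EE_0\prod_jY_j},
 \qquad Y_j=\prod_{t:\ (j,t)\text{ a vertex}}\frac{v_j(x(t))}{\bar v}\in[0,1].
\]
Let $I$ be a set of links and $\partial I$ the set of sites which touch them,
so that $|\partial I|\le C|I|$. Let $h\ge0$ depend only on the paths of $I$
and the vertices at $\partial I$. In the numerator, bound $Y_j$ by one for
$j\in\partial I$. In the denominator, keep only the event that there are no
vertices at $\partial I$. The product of the remaining $Y_j$ is independent
both of $h$ and of this event, so its expectation cancels. This gives a
correlation bound of Ruelle's type~\cite{Ruelle},
\begin{equation}\label{e:ruelle}
 \EE[h\mid g]\le e^{\beta\bar v|\partial I|}\,\EE_0h\le e^{C|I|}\,\EE_0h .
\end{equation}

Assign the factor $z/\beta$ of each vertex to a fixed link which it touches.
Then $w_z=\prod_\ell w_{\ell,z}$, where $w_{\ell,z}$ depends on the path of
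$\ell$ and the vertices touching $\ell$. Colour the links with $q=q(D,R)$
colours, so that no site touches two links of the same colour. We write
$\|\cdot\|_q$ for the $L^q$ norm with respect to $\EE_0$.

Let $r$ be as in Lemma~\ref{l:heat} and $|z-\beta|\le r$. That lemma and the
semigroup property give
\[
 \EE_0\big[|w_{\ell,z}|^{2q}\mid\text{vertices}\big]
 \le2^{2q\nu_\ell}C^{\nu_\ell+1}\,\frac{\max k_{4\beta}}{\min k_\beta}.
\]
Under $\EE_0$, $\nu_\ell$ is a Poisson variable with a bounded mean. Hence
$\|w_{\ell,z}\|_{2q}\le C$.

For each configuration, $w_{\ell,\beta+i\zeta}\,w_{\ell,\beta-i\zeta}$ is an
even analytic function of $\zeta$ on $|\zeta|\le r$. It equals one at
$\zeta=0$ and $|w_{\ell,\beta+i\zeta}|^2$ for real $\zeta$. Cauchy's formula
on $|\zeta|=r$, followed by the Minkowski and Schwarz inequalities, now shows
that
\[
 h_\ell=\big||w_{\ell,\beta+i\alpha}|^2-1\big|
 \quad\text{satisfies}\quad\|h_\ell\|_q\le C\alpha^2
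 \quad\text{for }|\alpha|\le r/2 .
\]
The variables $h_\ell$ of one colour are independent under $\EE_0$, so
H\"older's inequality gives
$\EE_0\prod_{\ell\in I}h_\ell\le\prod_{\ell\in I}\|h_\ell\|_q$. Expanding
$\prod_\ell(1+h_\ell)$ and using (\ref{e:ruelle}), we find
\[
 \EE\big[|w_{\beta+i\alpha}|^2\mid g\big]\le\sum_Ie^{C|I|}(C\alpha^2)^{|I|}
 =(1+Ce^C\alpha^2)^n .
\]
The constants do not depend on $g$, and so
\begin{equation}\label{e:var}
 \EE|w_{\beta+i\alpha}|^2\le e^{Cn\alpha^2}\qquad\text{for }|\alpha|\le r/2 .
\end{equation}

\section{Monte Carlo evaluation of the expectation values}\label{s:mc}

If the integral (\ref{e:pA}) were cut off only by its Gaussian factor, we
would need $|\alpha|$ up to at least $1/\vep$. The bound (\ref{e:var}) would
then be $\exp(Cn/\vep^2)$, which is polynomial only for $\vep$ of order
$\sqrt{n/\log n}$ or larger. Theorem~\ref{th:decay}(a) allows a much earlier
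cutoff. Given $0<\delta\le1/2$, put
\[
 \cL=\log(n/\delta),\qquad a=C_2\sqrt{\cL/n},
\]
with $C_2$ a large constant. We assume $\cL\le cn^\gamma$ with $c$ small, so
that $a\le\min(\alpha_0,r/2,1)$ and $na^2\le n^\gamma$. Our lattice kernel is
the real function
\begin{equation}\label{e:K}
 \mathcal K(\omega;E',\vep)=\int_{-a}^{a}\frac{d\alpha}{2\pi}\,
 e^{-\vep^2\alpha^2/2+i\alpha E'}\,w_{\beta+i\alpha}(\omega).
\end{equation}
Let $\omega_1,\dots,\omega_N$ be independent samples of $\mu_\beta/Z(\beta)$,
and let $\hat p_A(E')$ be the sample mean of
$A(x(0))\,\mathcal K(\omega;E',\vep)$.

The systematic error of $\hat p_A$ is the part of (\ref{e:pA}) with
$|\alpha|>a$. We use Theorem~\ref{th:decay}(a) for $|\alpha|\le\alpha_0$ and
$|\phi_A|\le1$ elsewhere. For $\vep\ge1$ this gives
\[
 |\EE\hat p_A-p_A|\le Ce^{-cC_2^2\cL}+Ce^{-\vep^2\alpha_0^2/2},
\]
which is at most $\delta/2$ if $C_2$ is large and $\vep\ge C_2\sqrt\cL$.

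For the statistical error, let $\hat\phi_A(\alpha)$ be the sample mean of
$Aw_{\beta+i\alpha}$. By (\ref{e:w}) and (\ref{e:var}),
\[
 \EE\sup_{E',\vep}|\hat p_A-\EE\hat p_A|
 \le\int_{-a}^a\frac{d\alpha}{2\pi}\,\EE|\hat\phi_A(\alpha)-\phi_A(\alpha)|
 \le N^{-1/2}(n/\delta)^{CC_2^2}.
\]
Thus there is a constant $C_3$ such that $N\ge(n/\delta)^{C_3}$ implies
\begin{equation}\label{e:add}
 \EE\sup\big\{|\hat p_A(E')-p_A(E')|:\
  E'\in\mathbb R,\ \vep\ge C_2\sqrt\cL\big\}\le\delta .
\end{equation}

It remains to take the ratio (\ref{e:ratio}). Given $0<\eta\le1$, apply
(\ref{e:add}) to $A$ and to $1$, with $\delta$ replaced by $\delta^2\eta/8$.
By Markov's inequality, with probability at least $1-\delta$ both suprema are
at most $\delta\eta/4$. Since $|p_A|\le p_1$, on this event
\[
 \Big|\frac{\hat p_A}{\hat p_1}-\frac{p_A}{p_1}\Big|
 \le\frac{\delta\eta/2}{\eta-\delta\eta/4}\le\delta
 \qquad\text{wherever }p_1(E')\ge\eta .
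\]
We need only know that $\eta$ can be taken polynomially small. Let
$\vep\le n$ and $K\ge1$. If $\langle(H-E')^2\rangle_\beta\le Kn\cL$, then
$\xi\le2K\cL$, and Theorem~\ref{th:decay}(b) gives
$p_1(E')\ge(\delta/n)^{CK}$ as soon as $\vep^2\ge CK\cL$ and
$K\cL\le cn^\gamma$.

Without this condition, (\ref{e:Z}) still shows that the probability density
$p_1$ has second moment at most $Cn^2$. It therefore puts mass at most
$\delta/2$ outside an interval of length $Cn\delta^{-1/2}$. Inside this
interval, the set where $p_1<c\delta^2/n$ has mass at most $\delta/2$. Taking
for $\eta$ the smaller of the two thresholds proves our main result.

\begin{theorem}\label{th:main}
For every $K\ge1$ there are $c_K,C_K>0$ with the following property. Let
$0<\delta\le1/2$ and $\cL=\log(n/\delta)\le c_Kn^\gamma$, and let
\[
 C_K\sqrt{\cL}\le\vep\le n,\qquad N\ge(n/\delta)^{C_K}.
\]
Form $\hat p_A$ and $\hat p_1$ from $N$ independent samples of
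$\mu_\beta/Z(\beta)$, using the kernel {\rm(\ref{e:K})} with the cutoff
$a=O_K(\sqrt{\cL/n})$ chosen above. Then for every observable $A$, with
probability at least $1-\delta$, the bound
\[
 \Big|\frac{\hat p_A(E')}{\hat p_1(E')}-\langle A\rangle_{E,\vep}\Big|
 \le\delta,\qquad E'=E+\beta\vep^2,
\]
holds simultaneously
\begin{itemize}
\item[\rm(i)] for all $E'$ with $\langle(H-E')^2\rangle_\beta\le Kn\cL$, and
\item[\rm(ii)] for all $E'$ outside a set of $p_1$-probability at most
 $\delta$.
\end{itemize}
\end{theorem}

For a prescribed $E$, one tunes $\beta$ so that
$\langle H\rangle_\beta\approx E'$. The condition in (i) then says that the
specific heat per link is $O(\cL)$. Statement (ii) is valid also at phase
transitions. No knowledge of the spectrum enters the estimator.

Each value of $w_z$ requires on average $O(n)$ values of the heat kernel of
$G$. If a single energy is wanted, the integral in (\ref{e:K}) can be replaced
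by one uniformly random $\alpha\in[-a,a]$ per sample, with the same bound on
the variance.

The lower bound on $\vep$ has the right order for this kernel. Take free
rotors on circles of length $2\pi$. Their spectrum lies in
$\frac12\mathbb Z$, so $\phi_1$ has period $4\pi$, and by (\ref{e:Z}) we have
$\operatorname{Re}\phi_1\ge\frac12$ within $c/n$ of $4\pi$. The Fourier
transform of $\hat p_1$ vanishes there. Integrate the transform of
$p_1-\hat p_1$ against a tent function of unit area on this interval. The
corresponding Fej\'er kernel has $L^1$ norm $Cn$, and therefore
\[
 \sup_{E'}|p_1-\hat p_1|\ge cn^{-1}e^{-100\vep^2}.
\]
For $\delta\le n^{-2}$, (\ref{e:add}) thus requires $\vep\ge c\sqrt\cL$.

The logarithm is due to the tail of the Gaussian. The proof of (\ref{e:add})
applies unchanged if $\chi_\vep$ is replaced by any probability density whose
Fourier transform is supported in $[-\alpha_0,\alpha_0]$. The width of such a
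window can be independent of both $n$ and $\delta$.

\section{Conclusions}

For rotors and Hamiltonian gauge theories, a single canonical simulation
determines the Gaussian ensemble at a resolution of order $\sqrt{\log n}$. The
lattice representation has no time-step error, and its cancellations cost only
a polynomial factor at any positive temperature.

The theorem counts independent samples. The time needed to generate them is
that of the underlying canonical simulation, and we have not bounded it. The
exponent $C_K$ has not been optimized, and our bound on it grows as the
temperature is lowered. We have not tested the method numerically. The result
concerns large systems with compact variables, so it does not cover the single
particle in an unbounded well treated in Ref.~\cite{L1}. Dynamical fermions,
the spatial continuum limit and energies deep inside a coexistence region
remain open.

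\section*{Appendix}

We prove here the three lemmas used in Section~\ref{s:gauss} and the heat
kernel bound used in Section~\ref{s:latt}. We write $\ad_XO=[X,O]$.

\begin{lemma}\label{l:loc}
For each $\tau>0$ there is a constant $B$ such that for $0<\alpha\le1$,
$j\in\cJ$, $k\ge1$ and every observable $A$,
\[
 \|a_j\|,\|b_j\|\le B,\qquad\|X\|\le Bn,\qquad\|[a_j,A]\|\le Be^{-L/8},
\]
\[
 \|\ad_X^kM\|,\ \|\ad_X^kM'\|\le n(Bk^{D+1})^k .
\]
\end{lemma}

\begin{proof}
Let $H_\rho$ be the sum of the terms of $H$ supported within a distance $\rho$
of $j$. The Lieb--Robinson bound holds for bounded interactions of finite
range and arbitrary self-adjoint one-link terms, and gives a constant $v_0$
such that
\[
 \|W_j(t)-e^{itH_\rho}W_je^{-itH_\rho}\|\le Ce^{v_0|t|-\rho};
\]
see Sec.~3 of Ref.~\cite{NSY}. All the filters occurring in $a_j$, $a_j'$ and
$b_j$ satisfy $\int|h(t)|e^{v_0|t|}dt\le C$, uniformly in $\alpha$. Each of
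these operators is therefore bounded by $C$, and lies within $Ce^{-\rho}$ of
an operator made of left and right multiplications supported within a distance
$\rho$ of $j$. This proves the first line, since $\cJ$ is at a distance at
least $L/6$ from the support of $A$.

The approximation property passes to adjoints and products. By telescoping,
each of $X$, $M$ and $M'$ is a sum over $j$ and integers $\rho\ge0$ of terms
of norm at most $Ce^{-\rho}$ supported in the ball $(j,\rho)$. Expand the
$k$-fold commutator in such terms, with balls
$(j_0,\rho_0),\dots,(j_k,\rho_k)$, and put $S=\sum\rho_i$. A term vanishes
unless every ball after the first meets an earlier one. For fixed radii this
leaves at most $n\,k!\,(2S+1)^{Dk}$ choices of centres. The norm is thus at
most
\[
 nC^{k+1}k!\sum_{\rho_0,\dots,\rho_k}(2S+1)^{Dk}e^{-S}.
\]
Now use $(2S+1)^{Dk}e^{-S/2}\le(Ck)^{Dk}$ and $\sum e^{-S/2}\le C^{k+1}$.
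\end{proof}

\begin{lemma}\label{l:pos}
For each $e_*>0$ there are $\alpha_0\in(0,1]$ and $\kappa,C>0$ such that
$\sum b_j^2\ge\kappa n-Cn\,1(H>e_*n)$ for $\tau=\alpha_0$ and
$0<\alpha\le\alpha_0$.
\end{lemma}

\begin{proof}
Let $Q=1(H>e_*n)$, and take first a unit vector $\Phi$ with $Q\Phi=0$. Its
range lies in the span of finitely many smooth eigenfunctions, and
$\langle\Phi,T\Phi\rangle\le(e_*+\bar v)n$. Until the last step, the constants
may depend on $e_*$ but not on $\tau,\alpha\le1$.

Let $S_j$ be the set of links on which $W_j$ depends. Let $P_a$ be $-i$ times
the orthonormal left-invariant vector fields on these links. They commute with
$T$, and $\frac12\sum P_a^2$ is the kinetic energy $T_{S_j}$ of $S_j$. With
$\|\Phi\|_j^2=\|\Phi\|^2+\sum_a\|P_a\Phi\|^2$ we have
$\sum_j\|\Phi\|_j^2\le Cn$.

Translate all the $S_j$ to one set $S$ and average the reduced density
matrices of $\Phi\Phi^\dagger$ over $j\in\cJ$. The result is a state in which
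$T_S$ has mean at most some constant $e'$. At least half of its weight lies on
eigenvectors $\varphi$ with $\langle\varphi,T_S\varphi\rangle\le2e'$. By
Rellich's theorem, the unit vectors with this property form a compact set. The
function $W$ is real analytic and non-constant on a connected manifold, so
$\nabla W\ne0$ almost everywhere. Hence
$\langle\varphi,|\nabla W|^2\varphi\rangle$ has a positive minimum on this
set, and there is a $\kappa_1>0$ with
\begin{equation}\label{e:grad}
 \sum_j\langle\Phi,|\nabla W_j|^2\Phi\rangle\ge\kappa_1n .
\end{equation}

Put $u_j(t)=2\operatorname{Im}\langle W_j\Phi,\dot W_j(t)\Phi\rangle$. Since
$[W_j,[H,W_j]]=|\nabla W_j|^2$, the value $u_j(0)$ is the $j$th term of
(\ref{e:grad}). The commutator $[H,P_a]$ is a bounded function, which implies
$\|e^{-itH}\Psi\|_j\le C(1+|t|)\|\Psi\|_j$ for all $\Psi$. The operator
$\ddot W_j=-[H,[H,W_j]]$ is a second order differential operator in the
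variables of $S_j$. One partial integration gives
$|\langle\Psi,\ddot W_j\Psi'\rangle|\le C\|\Psi\|_j\|\Psi'\|_j$. As also
$\|W_j\Phi\|_j\le C\|\Phi\|_j$, we get
\[
 |u_j(t)-u_j(0)|\le C|t|(1+|t|)^2\|\Phi\|_j^2 .
\]
Integrate this against the probability density $f_\alpha$, and use
(\ref{e:b}) and (\ref{e:grad}):
\[
 2\|W\|\sum_j\|b_j\Phi\|\ge\sum_j\int f_\alpha(t)u_j(t)\,dt
 \ge\kappa_1n-C(\tau+\alpha)n .
\]
For small $\alpha_0$ the right hand side is at least $\kappa_1n/2$. The
Schwarz inequality then gives $\sum\|b_j\Phi\|^2\ge2\kappa n$ for some
$\kappa>0$.

For a general $\Phi$, sum the inequality
$\|b_j\Phi\|^2\ge\frac12\|b_j(1-Q)\Phi\|^2-\|b_jQ\Phi\|^2$ over $j$, and use
$\|b_j\|\le B$.
\end{proof}

\begin{lemma}\label{l:tail}
Let $X=X^\dagger$ and $M$ be bounded operators with $\|X\|\le Bn$ and
$\|\ad_X^kM\|\le n(Bk^{D+1})^k$ for all $k\ge1$. Let $0<s\le1/(2B)$, let $m$
be the integer part of $(2Bs)^{-1/(D+1)}$, and put $F_y(x)=\sech(s(x-y))$.
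Suppose that $\|\psi\|\le1$, $\|M\psi\|\le\eta$ and
\[
 \langle F_y(X)\psi,(X-M-M^\dagger)F_y(X)\psi\rangle\le\eta
 \qquad\text{for all }y\in\mathbb R .
\]
There are $C_1,C$, depending only on $B$ and $D$, such that for
$t\ge\max(1,C_1ns)$
\[
 \|1(X\ge t)\psi\|^2\le C\Big(\frac{e^{-st}}{st}+\eta+n2^{-m}\Big).
\]
\end{lemma}

\begin{proof}
We use a commutator expansion of the kind standard in scattering
theory~\cite{HS}. We have
\begin{equation}\label{e:sech}
 F_y(x)=\int e^{iu(x-y)}\varpi(u)\,du,\qquad
 \varpi(u)=\frac1{2s}\sech\frac{\pi u}{2s},
\end{equation}
where $\varpi$ is a probability density and
$\int|u|^m\varpi(u)\,du\le2\,m!\,s^m$. Expanding $e^{iuX}Me^{-iuX}$ by
Taylor's formula gives
\[
 F_y(X)M=\sum_{k=0}^{m-1}\frac{\ad_X^kM}{k!}\,F_y^{(k)}(X)+\mathcal R,\qquad
 \|\mathcal R\|\le2s^m\|\ad_X^mM\|\le2n2^{-m}.
\]
For real $x$ and complex $|\zeta|\le1$ we have
$|\cosh(x+\zeta)|\ge e^{-1}\cos(1)\cosh x$. Cauchy's estimate therefore gives
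$|F_y^{(k)}|\le6\,k!\,s^kF_y$. For $1\le k\le m$ we also have
$(Bk^{D+1}s)^k\le Bsk^{D+1}2^{1-k}$. With $\Phi=F_y(X)\psi$, it follows that
\[
 \|M\Phi\|\le\eta+C'ns\|\Phi\|+2n2^{-m}.
\]
Since $\|\Phi\|\le1$, the hypothesis now yields
\[
 \langle\Phi,X\Phi\rangle\le2C'ns\|\Phi\|^2+\eta',\qquad
 \eta'=3\eta+4n2^{-m}.
\]
Take $C_1=8C'$ and $y\ge t$, so that $2C'ns\le y/4$. Then
\[
 \frac y4\|\Phi\|^2\le\eta'+\langle\Phi,(y/2-X)\Phi\rangle
 \le\eta'+\sup_{x\le y/2}4(y/2-x)e^{-2s(y-x)}\le\eta'+\frac{e^{-sy}}s .
\]
On the interval $[y,y+1/s]$ we have $F_y^2\ge1/3$. Summing over the at most
$1+Bns$ points $y=t,t+1/s,t+2/s,\dots$ not exceeding $Bn$ gives
\[
 \|1(X\ge t)\psi\|^2\le\frac{12(1+Bns)}t\,\eta'+\frac{20e^{-st}}{st}.
\]
Finally, $(1+Bns)/t\le1+B/C_1$.
\end{proof}

\begin{lemma}\label{l:heat}
For each integer $q\ge1$ there are $r\in(0,\beta/2)$ and $C$ such that for
$|z-\beta|\le r$, $0<\theta\le1$ and $x,y\in G$,
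\[
 |k_{z\theta}(x,y)|^{2q}\,k_{\beta\theta}(x,y)^{1-2q}
 \le Ck_{4\beta\theta}(x,y).
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance from $x$ to $y$, and put $\eta=1/(16q)$. A
bi-invariant metric has non-negative Ricci curvature. The Li--Yau
bounds~\cite{LY} therefore give, for $t$ in a bounded interval,
\[
 C^{-1}t^{-d/2}e^{-(1+\eta)\varrho^2/2t}\le k_t(x,y)
 \le Ct^{-d/2}e^{-(1-\eta)\varrho^2/2t}.
\]
We continue the upper bound to complex times by a Phragm\'en--Lindel\"of
argument, as in Sec.~3.4 of Ref.~\cite{Davies}.

The function $\theta^{d/2}k_{z\theta}(x,y)$ is analytic on the disc
$|z-\beta|\le\eta\beta$. It is bounded there by $C$, because the eigenfunction
expansion gives
$|k_{z\theta}(x,y)|^2\le
k_{\theta\operatorname{Re}z}(x,x)\,k_{\theta\operatorname{Re}z}(y,y)$.
On the real diameter it is bounded by
$C\exp[-(1-2\eta)\varrho^2/2\beta\theta]$. Choose $r$ so small that, in either
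half-disc, the diameter has harmonic measure at least $1-\eta$ at the points
with $|z-\beta|\le r$. At these points the two-constants theorem gives
\[
 |k_{z\theta}(x,y)|\le C\theta^{-d/2}
 \exp[-(1-3\eta)\varrho^2/2\beta\theta].
\]
Since $2q(1-3\eta)-(2q-1)(1+\eta)\ge\frac12$, the left hand side of the claim
is at most $C\theta^{-d/2}e^{-\varrho^2/4\beta\theta}$. The lower Li--Yau bound
at $t=4\beta\theta$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{LPV} J.~L. Lebowitz, J.~K. Percus and L. Verlet, Phys. Rev.
 \textbf{153}, 250 (1967).
\bibitem{L1} J. Lukkarinen, \emph{Lattice simulations of the quantum
 microcanonical ensemble}, hep-th/9704103.
\bibitem{L2} J. Lukkarinen, \emph{Lattice approximation of quantum statistical
 traces at a complex temperature}, hep-th/9710117.
\bibitem{L3} J. Lukkarinen, J. Phys. A \textbf{32}, 287 (1999);
 \emph{Using lattice methods in non-canonical quantum statistics},
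 hep-lat/9908004; \emph{Lattice computation of energy moments in canonical and
 Gaussian quantum statistics}, cond-mat/0001349.
\bibitem{FS} A.~M. Ferrenberg and R.~H. Swendsen, Phys. Rev. Lett.
 \textbf{61}, 2635 (1988).
\bibitem{LLR} K. Langfeld, B. Lucini and A. Rago, Phys. Rev. Lett.
 \textbf{109}, 111601 (2012).
\bibitem{LBC} S. Lu, M.~C. Ba\~nuls and J.~I. Cirac, PRX Quantum \textbf{2},
 020321 (2021); A.~N. Chowdhury, S.~O. Scalet and K. Sharma, arXiv:2604.19973.
\bibitem{YCB} Y. Yang, J.~I. Cirac and M.~C. Ba\~nuls, Phys. Rev. B
 \textbf{106}, 024307 (2022).
\bibitem{HMS} A.~W. Harrow, S. Mehraban and M. Soleimanifar, Proc. STOC 2020;
 R.~L. Mann and T. Helmuth, J. Math. Phys. \textbf{62}, 022201 (2021).
\bibitem{BCGW} S. Bravyi, A. Chowdhury, D. Gosset and P. Wocjan, Nature Phys.
 \textbf{18}, 1367 (2022).
\bibitem{GCRP} N. Guo, B. Cheng, P. Rebentrost and F. Pan, \emph{Classical
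 algorithms for quantum many-body systems in equilibrium}, arXiv:2612.15446.
\bibitem{KS} J. Kogut and L. Susskind, Phys. Rev. D \textbf{11}, 395 (1975).
\bibitem{DT} R.~L. Dobrushin and B. Tirozzi, Commun. Math. Phys. \textbf{54},
 173 (1977).
\bibitem{CBGAS} M. Cramer, F.~G.~S.~L. Brand\~ao, M. Gu\c{t}\u{a},
 \'A.~M. Alhambra and M. Scandi, \emph{A Berry--Esseen bound for quantum
 lattice systems}, arXiv:2605.03829.
\bibitem{CKG} C.-F. Chen, M.~J. Kastoryano and A. Gily\'en, arXiv:2311.09207;
 C.-F. Chen, A. Anshu and Q.~T. Nguyen, arXiv:2504.02706.
\bibitem{Mourre} E. Mourre, Commun. Math. Phys. \textbf{78}, 391 (1981).
\bibitem{Cameron} R.~H. Cameron, J. Math. and Phys. \textbf{39}, 126 (1960).
\bibitem{PST} N.~V. Prokof'ev, B.~V. Svistunov and I.~S. Tupitsyn,
 cond-mat/9703200; A.~W. Sandvik, R.~R.~P. Singh and D.~K. Campbell,
 cond-mat/9706046.
\bibitem{BPRF} A. Beskos, O. Papaspiliopoulos, G.~O. Roberts and P. Fearnhead,
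 J. R. Stat. Soc. B \textbf{68}, 333 (2006).
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}
 (Benjamin, New York, 1969).
\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, J. Math. Phys.
 \textbf{60}, 061101 (2019).
\bibitem{HS} W. Hunziker and I.~M. Sigal, J. Math. Phys. \textbf{41}, 3448
 (2000).
\bibitem{LY} P. Li and S.-T. Yau, Acta Math. \textbf{156}, 153 (1986).
\bibitem{Davies} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}
 (Cambridge University Press, 1989).
\end{thebibliography}

\end{document}
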